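\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\Hac}{\mathcal{H}_{\mathrm{ac}}}
\newcommand{\Gp}{\Gamma_{\mathrm{pr}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ferm}{Ferm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
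\newtheorem{ass}[thm]{Assumption}

\title[Long-range scattering on general lattices]{Long-range scattering
on general lattices: matrix potentials and band crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study periodic difference operators on $\ell^2(\Z^d;\C^n)$ perturbed
by a Hermitian matrix potential that decays like $|x|^{-\rho}$. At
non-threshold energies we construct time-independent modifiers and prove
asymptotic completeness for $\rho>1/2$, and for all $\rho>0$ if the bands
are simple. An example shows that $1/2$ is sharp. For potentials of
Coulomb type we prove completeness on the whole absolutely continuous
spectrum of any periodic graph, band crossings included. For every
$\rho<1$ this fails, even for a scalar potential.
\end{abstract}

\maketitle

\section{Introduction}

This article asks how far long-range scattering theory on periodic
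lattices extends. The theory for a general lattice is due to Tadano
\cite{T3}, and it has two restrictions. The long-range part of the
potential must be scalar, that is, equal at all vertices of a unit cell,
and energies at which bands cross are excluded. We remove each
restriction for potentials that decay fast enough, and we show that the
critical decay exponents are $1/2$ and $1$, respectively.

Let $\HS=\ell^2(\Z^d;\C^n)$ and $\T^d=(\R/2\pi\Z)^d$. We write
\[
\mathcal{F}u(\xi)=\hat u(\xi)=(2\pi)^{-\frac d2}\sum_{x\in\Z^d}
e^{-ix\cdot\xi}u(x),\qquad a(D)=\mathcal{F}^*a(\cdot)\mathcal{F}.
\]
Our operator is
\[
H=H_0+V,\qquad H_0=H_0(D),
\]
where $H_0(\xi)$ is a smooth function on $\T^d$ whose values are
Hermitian $n\times n$ matrices. For the adjacency operator of a locally
finite periodic graph, $H_0(\xi)$ is a trigonometric polynomial.

\begin{ass}\label{ass}
$V=V_L+V_S$, where $V_L$ and $V_S$ are multiplications by Hermitian
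matrix functions, $V_L$ is smooth on $\R^d$, and for some
$\rho,\varepsilon\in(0,1]$ and all $\alpha$,
\[
|\partial^\alpha V_L(x)|\le C_\alpha\jap{x}^{-\rho-|\alpha|},\qquad
|V_S(x)|\le C\jap{x}^{-1-\varepsilon}.
\]
\end{ass}

A function on $\Z^d$ satisfying the corresponding difference estimates
has such a smooth extension \cite[Lemma 2.1]{N}. Thus the potentials of
\cite{T3} are included. For $\Gamma\subset\R$ let
\[
\Ferm(\Gamma)=\{(\xi,E)\in\T^d\times\Gamma\mid\det(H_0(\xi)-E)=0\}.
\]

\begin{defn}[{cf.\ \cite{T3}}]
A point $(\xi_0,E)\in\Ferm(\R)$ is \emph{regular} if, near it,
$\Ferm(\R)$ is the graph of a smooth function $\lambda(\xi)$ with
$\nabla\lambda(\xi_0)\ne0$. An energy $E\in\sigma(H_0)$ is
\emph{non-threshold} if every point of $\Ferm(\{E\})$ is regular. The open
set of these energies is denoted by $\Gamma(H_0)$.
\end{defn}

We write $E_H$ for the spectral measure of $H$ and $\Hac(H)$ for its
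absolutely continuous subspace. Our first result concerns non-scalar
potentials.

\begin{thm}\label{main}
Let Assumption \ref{ass} hold and let $\Gamma\Subset\Gamma(H_0)$ be a
Borel set. Suppose that one of the following is satisfied:
\begin{itemize}
\item[(a)] $\rho>1/2$;
\item[(b)] every eigenvalue of $H_0(\xi)$ in $\overline\Gamma$ is simple,
for all $\xi$;
\item[(c)] $V_L$ is scalar.
\end{itemize}
Then there are bounded operators $J_\pm$, finite sums of the Fourier
integral operators \eqref{J}, for which the limits
\[
W^\pm(\Gamma)=\slim_{t\to\pm\infty}e^{itH}J_\pm e^{-itH_0}E_{H_0}(\Gamma)
\]
exist and satisfy
\begin{itemize}
\item[i)] $HW^\pm(\Gamma)=W^\pm(\Gamma)H_0$,
\item[ii)] $\|W^\pm(\Gamma)u\|=\|E_{H_0}(\Gamma)u\|$,
\item[iii)] $\Ran W^\pm(\Gamma)=E_H(\Gamma)\Hac(H)$.
\end{itemize}
The same limits are obtained if $J_\pm e^{-itH_0}$ is replaced by a
suitable unitary Fourier multiplier $M_\pm(t,D)$ commuting with $H_0$.
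\end{thm}

The second result has no restriction on the energy.

\begin{thm}\label{coulomb}
Let $H_0(\xi)$ be real analytic. Suppose that Assumption \ref{ass} holds
with $\rho=1$ and that, for some $C$ and all $\alpha$,
\begin{equation}\label{analytic}
|\partial^\alpha V_L(x)|\le C^{|\alpha|+1}\alpha!\,|x|^{-1-|\alpha|},
\qquad|x|\ge C.
\end{equation}
Then there are unitary Fourier multipliers $M_\pm(t,D)$ commuting with
$H_0$ such that $\slim_{t\to\pm\infty}e^{itH}M_\pm(t,D)$ exist on
$\Hac(H_0)$, intertwine $H_0$ with $H$, and map $\Hac(H_0)$ unitarily onto
$\Hac(H)$.
\end{thm}

This applies on every locally finite periodic graph to potentials with
$V_L(x)=Q/|x|$ for large $|x|$, where $Q$ is any Hermitian matrix.

One would like to have completeness for all $\rho>0$ and at all energies.
This is false, whichever modifier is used. To say this precisely we need
a definition.

\begin{defn}
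An operator $W=\slim_{t\to+\infty}e^{itH}Y(t)$, with $Y(t)$ bounded, is an
\emph{admissible wave operator} if $[Y(t),f(D)]\to0$ strongly for every
scalar $f\in C^\infty(\T^d)$.
\end{defn}

This allows every Fourier multiplier $Y(t)$. It also allows
$Y(t)=Je^{-itH_0}$ on $\Hac(H_0)$ whenever all $[J,f(D)]$ are compact, as
they are for the modifiers of \cite{T3}. The operators in Theorems
\ref{main} and \ref{coulomb} are admissible.

\begin{thm}\label{counter}
In each of the following settings there are a potential $V=V_L$ satisfying
Assumption \ref{ass}, a compact interval $I$, and a nonzero vector in
$E_H(I)\Hac(H)$ orthogonal to the range of every admissible wave operator.
\begin{itemize}
\item[(1)] $H_0$ is the adjacency operator of the Cartesian product of
$\Z^2$ with a triangle, $\rho=1/2$, $V$ is real diagonal, and
$I\subset\Gamma(H_0)$.
\item[(2)] $H_0$ is the adjacency operator of the Cartesian product of the
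hexagonal lattice with $\Z$, $\rho\in(0,1)$ is arbitrary, and $V$ is
scalar.
\end{itemize}
\end{thm}

By (1), condition (a) of Theorem \ref{main} is optimal. By (2), the
exponent in Theorem \ref{coulomb} cannot be lowered, and the theorem of
\cite{T3} does not extend to crossing energies. One case is left open: we
do not know whether Theorem \ref{coulomb} holds for smooth potentials with
$\rho=1$ that do not satisfy \eqref{analytic}.

Case (c) of Theorem \ref{main} is Tadano's theorem \cite{T3}, there proved
with Isozaki--Kitada modifiers \cite{IK}. It was preceded by \cite{N,T1}
for $n=1$ and by \cite{T2} for the hexagonal lattice. Parra and Richard
\cite{PR} treat short-range scattering on general lattices, using the
Mourre theory of G\'erard and Nier \cite{GN1}. For periodic Schr\"odinger
operators on $\R^d$, G\'erard and Nier \cite{GN2} prove completeness in the
short-range case and construct modified wave operators in the long-range
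case. To our knowledge, long-range completeness had not been decided for
general non-scalar potentials, or on intervals of crossing energies.

Several of our tools are borrowed. The passage to time-decaying potentials
and the estimate of $x-\nabla\varphi(t,D)$ follow Sigal \cite{S} and
Derezi\'nski and G\'erard \cite{DG}. The multipliers are versions of those
of Dollard \cite{Do} and H\"ormander \cite{Ho}, and the decoupling of
bands is standard in adiabatic theory \cite{Te}. The use of sparse
obstacles to produce a singular measure, in Theorem \ref{counter} (1), goes
back to Pearson \cite{P}. Additional scattering channels were found for
the Laplacian by Yafaev \cite{Y} and by Herbst and Skibsted \cite{HS}, with
potentials outside the class of Assumption \ref{ass}. In Theorem
\ref{counter} (2) the channel is made possible by the singularity of the
band.

The paper is arranged as follows. Section \ref{s:pre} describes the fibers
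and the calculus. In Section \ref{s:lap} we prove the limiting absorption
principle and replace $V$ by a time-decaying potential. Phase functions
are constructed in Section \ref{s:cl} and modifiers in Section
\ref{s:mod}. The three theorems are proved in Sections \ref{s:main},
\ref{s:coul} and \ref{s:ex}.

\section{Preliminaries}\label{s:pre}

We treat $t\to+\infty$ only; the other limit follows on replacing
$(H_0,V)$ by $(-H_0,-V)$. We write $f(t)\simeq g(t)$ if
$\|f(t)-g(t)\|\to0$. Duhamel's formula is used in the following form.
Suppose that the propagator $\cU(t)$ of $h(t)$ and its inverse are
uniformly bounded, and that $\|(i\partial_t-h(t))f(t)\|$ is integrable.
Then $f(t)\simeq\cU(t)u$ for some $u$.

\subsection{Representations of fibers}

A \emph{chart} $(U,\lambda,e)$ consists of an open cube $U\subset\T^d$ and
smooth maps $\lambda:\T^d\to\R$ and $e:\T^d\to\C^{n\times m}$ such that, on
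a neighborhood of $\overline U$,
\[
e^*e=1,\qquad\Ran e(\xi)=\Ker(H_0(\xi)-\lambda(\xi)),
\]
and one fixed partial derivative of $\lambda$ does not vanish. We put
$v=\nabla\lambda$. Near a regular point $(\xi_0,E)$ only one eigenvalue of
$H_0(\xi)$ is close to $E$, so its multiplicity is constant and its
eigenprojection is smooth. Hence every regular point belongs to a chart.

It follows that an open subset of $\Ferm(\R)$ consisting of regular points
is a locally finite disjoint union of pieces
\begin{equation}\label{pieces}
\{(\xi,\lambda_k(\xi))\mid\xi\in B_k\},\qquad B_k\Subset U_k\text{ Borel},
\end{equation}
where $(U_k,\lambda_k,e_k)$ are charts. For $I\Subset\Gamma(H_0)$, the set
$\Ferm(I)$ is a finite disjoint union of such pieces, and
\begin{equation}\label{EH0}
E_{H_0}(I)=\sum_k(\one_{B_k}e_ke_k^*)(D).
\end{equation}

Fix a chart. For $\xi$ near $\overline U$ and a small Hermitian matrix $Q$,
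let $\Pi(\xi,Q)$ be the spectral projection of $H_0(\xi)+Q$ for its $m$
eigenvalues near $\lambda(\xi)$. Set
\[
\cE(\xi,Q)=\Pi e\,(e^*\Pi e)^{-1/2},\qquad
\cW(\xi,Q)=\cE^*(H_0(\xi)+Q)\cE-\lambda(\xi).
\]
These functions are smooth, and
\begin{equation}\label{frame}
(H_0(\xi)+Q)\cE=\cE(\lambda+\cW),\qquad\cE(\xi,0)=e(\xi),\qquad
\cW(\xi,0)=0.
\end{equation}
The matrix $\cW$ is Hermitian, and it is scalar if $m=1$ or if $Q$ is
scalar. We extend $\cW$ to $\xi\in\T^d$ by a real cutoff equal to $1$ near
$\overline U$.

\subsection{Pseudodifference calculus}

For a matrix symbol $a(x,\xi)=\sum_{\nu\in\Z^d}a_\nu(x)e^{i\nu\cdot\xi}$ on
$\R^d\times\T^d$, let
\[
\Op(a)u(x)=\sum_\nu a_\nu(x)u(x+\nu),\qquad
|a|_{j,k}=\sum_\nu\jap{\nu}^k\sup_x|\nabla^ja_\nu(x)|.
\]

\begin{lem}\label{calc}
We have $\|\Op(a)\|\le|a|_{0,0}$, $i[\Op(a),x]=\Op(\nabla_\xi a)$, and
\begin{align*}
\|\Op(a)^*-\Op(a^*)\|&\le C|a|_{1,1},\\
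\|\Op(a)\Op(b)-\Op(ab)\|&\le C|a|_{0,1}|b|_{1,0},\\
\|\Op(a)\Op(b)-\Op(ab-i\nabla_\xi a\cdot\nabla_xb)\|&\le
C|a|_{0,2}|b|_{2,0}.
\end{align*}
\end{lem}

\begin{proof}
The first two statements are immediate. The adjoint and the product send
$u$ to $\sum a_\nu(x-\nu)^*u(x-\nu)$ and
$\sum a_\nu(x)b_\mu(x+\nu)u(x+\nu+\mu)$, respectively. Apply Taylor's
formula to $a_\nu$ and $b_\mu$ at $x$.
\end{proof}

Let $S^\kappa$ be the class of symbols depending on a large parameter $t$
with $|\partial_x^\alpha\partial_\xi^\beta a|\le
C_{\alpha\beta}t^{\kappa-|\alpha|}$. For these, $|a|_{j,k}=O(t^{\kappa-j})$.

\begin{lem}\label{freeze}
Let $a\in S^\kappa$, and let $\varphi$ be a real smooth function on $\T^d$
with $|\nabla\varphi|+|\nabla^2\varphi|\le C_0t$. Then
\[
\|(\Op(a)-a(\nabla\varphi(D),D))u\|\le
Ct^{\kappa-1}\big(\|(x-\nabla\varphi(D))u\|+\|u\|\big).
\]
\end{lem}

\begin{proof}
Suppose first that $a$ is supported in $|x|\le C_1t$. Then
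$a=t^\kappa\int e^{ik\cdot x/t}\tilde a(k,\xi)\,dk$, where $\tilde a$ and
$\nabla_\xi\tilde a$ decrease rapidly in $k$, uniformly in $t$. Write
$\hat u=e^{-i\varphi}f$, so that $\|\nabla f\|=\|(x-\nabla\varphi(D))u\|$.
The Fourier transform of $\Op(a)u$ is
\[
t^\kappa\int\tilde a(k,\xi-k/t)\,e^{-i\varphi(\xi-k/t)}f(\xi-k/t)\,dk.
\]
Replace the three factors by $\tilde a(k,\xi)$,
$e^{-i\varphi(\xi)+ik\cdot\nabla\varphi(\xi)/t}$ and $f(\xi)$. This gives
the Fourier transform of $a(\nabla\varphi(D),D)u$. The three errors in the
integrand are bounded in $L^2$ by
$C_Nt^{-1}\jap{k}^{-N}(\|f\|+\|\nabla f\|)$.

In general, take $F\in C_c^\infty(\R^d)$ with $F(y)=1$ for $|y|\le C_0$.
The first case applies to $aF(x/t)$. It also applies to $F(x/t)$, which
bounds $\|(1-F(x/t))u\|$. Finally,
$\Op(a(1-F(x/t)))=\Op(a)(1-F(x/t))+O(t^{\kappa-1})$ by Lemma \ref{calc}.
\end{proof}

\section{Limiting absorption principle and minimal velocity}\label{s:lap}

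Let $\Gp$ be the set of $E\in\R$ with the following property: for each
$(\xi,E)\in\Ferm(\R)$ there is $\omega\in\R^d$ such that the form
$\omega\cdot\nabla H_0(\xi)$ is positive definite on $\Ker(H_0(\xi)-E)$. In
a chart, $e^*(\nabla H_0)e=\nabla\lambda$. Hence $\Gamma(H_0)\subset\Gp$.

\subsection{Limiting absorption principle}

\begin{prop}\label{lap}
The set $\Gp$ is open. In it, $H$ has no singular continuous spectrum and
its eigenvalues are locally finite. For $s>1/2$, $\jap{x}^{-s}$ is locally
$H$-smooth on $\Gp\setminus\sigma_{\rm pp}(H)$.
\end{prop}

\begin{proof}
Let $E\in\Gp$. For each $\xi_0$ there are $\omega$ and $C$ such that
$\omega\cdot\nabla H_0(\xi)+C(H_0(\xi)-E)^2>0$ at $\xi=\xi_0$, and hence
nearby. By a partition of unity and uniform approximation, there are
$C,\theta>0$ and a real vector field $X$, whose components are
trigonometric polynomials, such that
\[
X(\xi)\cdot\nabla H_0(\xi)+C(H_0(\xi)-E)^2\ge3\theta,\qquad\xi\in\T^d.
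\]
In particular $\Gp$ is open. We use the scalar conjugate operator
\[
A=\tfrac12\big(X(D)\cdot x+x\cdot X(D)\big).
\]
Then $i[H_0,A]=(X\cdot\nabla H_0)(D)$, and the higher commutators are
bounded as well.

The operator $A$ is a finite sum of shifts with scalar affine
coefficients. So every iterated commutator of $V_L$ with $A$ is a finite
sum of shifts whose coefficients obey the same estimates as $V_L$, and it
is compact. The commutator $[V_S,A]$ is also compact. By interpolation,
$\jap{A}^s\jap{x}^{-s}$ is bounded for $0\le s\le2$. Therefore
\[
\|(e^{-i\tau A}-1)^jV_S(e^{i\tau A}-1)^{2-j}\|\le C|\tau|^{1+\varepsilon},
\qquad j=0,1,2,
\]
and $H$ is of class $\mathcal{C}^{1,1}(A)$.

Since $V$ is compact, on the interval $\Delta=\{E'\mid C(E'-E)^2<\theta\}$
we obtain
\begin{equation}\label{mourre}
E_H(\Delta)\,i[H,A]\,E_H(\Delta)\ge2\theta E_H(\Delta)+K,\qquad
K\text{ compact}.
\end{equation}
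For bounded $H\in\mathcal{C}^{1,1}(A)$, this inequality implies the
assertions on $\Delta$ with $\jap{A}^{-s}$ in place of $\jap{x}^{-s}$
\cite[Corollary 7.2.11, Theorem 7.3.1]{ABG}. The proposition follows.
\end{proof}

\subsection{Reduction to a time-decaying potential}

Fix $\eta\in C^\infty(\R^d;[0,1])$ with $\eta=0$ near $0$ and $\eta(y)=1$
for $|y|\ge1$. For $c>0$ put
\[
V_t(x)=\eta\Big(\frac{x}{ct}\Big)V_L(x),\qquad\text{so that}\qquad
\partial_t^jV_t\in S^{-\rho-j}.
\]
Let $\cU(t)$ be the unitary propagator of $H_0+V_t$ with $\cU(1)=1$.

\begin{prop}\label{reduce}
Let $I\Subset\Gp$ and let $c$ be small enough. For every
$\psi\in E_H(I)\Hac(H)$ we have $\one_{|x|\le3ct}\,e^{-itH}\psi\to0$, and
$e^{-itH}\psi\simeq\cU(t)\phi$ for some $\phi\in\HS$.
\end{prop}

\begin{proof}
Proposition \ref{lap} applies to $H$ and to $H_L=H_0+V_L$. So $V_S$ is a
product of a locally $H$-smooth and a locally $H_L$-smooth factor. By the
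Kato--Lavine theorem \cite[Theorem XIII.31]{RS},
$e^{-itH}\psi\simeq e^{-itH_L}\psi'$ with $\psi'\in E_{H_L}(I)\Hac(H_L)$.
We may thus assume $V_S=0$.

Cover $\overline I$ by finitely many intervals $\Delta$ as in
\eqref{mourre}. Every point of $\Delta$ that is not an eigenvalue has a
neighborhood $\Delta'$ with
$E_H(\Delta')i[H,A]E_H(\Delta')\ge\theta E_H(\Delta')$. All iterated
commutators of $H$ with $A$ are bounded. Under these conditions,
\cite[Theorem 1.1]{HSS} states that
\[
\|\one_{A\le a+\vartheta t}\,e^{-itH}g(H)\one_{A\ge a}\|=O(t^{-N})
\]
for all $g\in C_c^\infty(\Delta')$, $a\in\R$, $0<\vartheta<\theta$ and $N$.
The vectors with the two properties in the proposition form a closed
subspace. It therefore suffices to treat $\psi=g(H)\one_{A\ge a}u$, for
which $\|\one_{A\le\theta t/2}\,e^{-itH}\psi\|=O(t^{-2})$.

The operator $A$ enlarges supports by at most a fixed distance $\ell$, and
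$\|A\one_{|x|\le r}\|\le C_1r$ for $r\ge1$. With
$N=\lfloor ct/\ell\rfloor$ and $c\le\theta/16C_1$ we get
\[
\|\one_{A>\theta t/2}\one_{|x|\le3ct}\|\le
(2/\theta t)^N\|A^N\one_{|x|\le3ct}\|\le(8C_1c/\theta)^N\le2^{-N}.
\]
Hence $\|\one_{|x|\le3ct}\,e^{-itH}\psi\|=O(t^{-2})$. Since $V_L-V_t$ is
supported in $|x|\le ct$, Duhamel's formula completes the proof.
\end{proof}

\section{Classical mechanics}\label{s:cl}

In this section and the next we assume $\rho<1$; if $\rho=1$ we use
$\rho=3/4$ instead. Fix $I\Subset\Gp$ and a chart $(U,\lambda,e)$. Take $c$
as in Proposition \ref{reduce} and so small that $|v|\ge4c$ on $U$. For
$t\ge T$, with $T$ large, define
\[
w_t(x,\xi)=\cW(\xi,V_t(x))\in S^{-\rho}.
\]
We define a phase $\varphi(t,\xi)$ and a unitary matrix $G(t,\xi)$ in two
cases.

\emph{Case I: $\rho>1/2$.} Let $\varphi=t\lambda$, and let $G$ solve
\[
i\partial_tG=w_t(tv(\xi),\xi)\,G,\qquad G(T,\xi)=1.
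\]

\emph{Case II: $w_t$ is scalar.} Let $G=1$, and let $\varphi$ solve
\begin{equation}\label{HJ}
\partial_t\varphi=\lambda(\xi)+w_t(\nabla_\xi\varphi,\xi),\qquad
\varphi(T,\xi)=T\lambda(\xi).
\end{equation}

\begin{prop}\label{phase}
For large $T$, equation \eqref{HJ} has a smooth solution on
$[T,\infty)\times\T^d$. In both cases, with constants independent of $T$,
\[
|\partial_\xi^\beta(\nabla_\xi\varphi-tv)|\le C_\beta t^{1-\rho},\qquad
|\partial_t^j\partial_\xi^\beta G|\le
C_{j\beta}t^{-j\rho+|\beta|(1-\rho)}.
\]
\end{prop}

\begin{proof}
Consider the Hamilton flow of $\lambda+w_t$ starting from
$(Tv(\xi_0),\xi_0)$ at time $T$. Writing $x=t(v(\xi)+p)$, its equations
become
\[
p(t)=\frac1t\int_T^ts^{-\rho}F_1(s,p,\xi)\,ds,\qquad
\xi(t)=\xi_0+\int_T^ts^{-1-\rho}F_2(s,p,\xi)\,ds.
\]
Here $F_1=s^\rho(\nabla_\xi w_s+s(\nabla v)\nabla_xw_s)$ and
$F_2=-s^{1+\rho}\nabla_xw_s$ are uniformly bounded together with all their
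derivatives in $(p,\xi)$. Both integral operators have norm $O(T^{-\rho})$
on bounded functions. Differentiating in $\xi_0$ and using induction, we
get $\partial_{\xi_0}^\beta p=O(t^{-\rho})$ and
$\partial_{\xi_0}^\beta(\xi-\xi_0)=O(T^{-\rho})$.

So $\xi_0\mapsto\xi(t)$ is a diffeomorphism of $\T^d$, and its inverse has
uniformly bounded derivatives. The method of characteristics gives a
solution of \eqref{HJ} with $\nabla_\xi\varphi(t,\xi(t))=x(t)$. Thus
$\nabla_\xi\varphi-tv=tp$, which proves the first estimate.

In Case I,
$\partial_t^j\partial_\xi^\beta[w_t(tv(\xi),\xi)]=O(t^{-\rho-j})$. The
derivative $\partial_t(G^*\partial_\xi^\beta G)$ involves only
$\xi$-derivatives of $G$ of order less than $|\beta|$, each multiplied by
$O(t^{-\rho})$. This gives the second estimate for $j=0$ by induction. The
differential equation then gives it for all $j$.
\end{proof}

In both cases the unitary matrix $M(t,\xi)=e^{-i\varphi(t,\xi)}G(t,\xi)$
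satisfies
\begin{equation}\label{M}
i\partial_tM=\big(\lambda+w_t(\nabla_\xi\varphi,\xi)\big)M.
\end{equation}
Consequently, for fixed $s$ and uniformly in $\xi$,
\begin{equation}\label{shift}
M(t+s,\xi)=e^{-is\lambda(\xi)}M(t,\xi)+O(t^{-\rho}).
\end{equation}

\section{Construction of the modifiers}\label{s:mod}

On $\ell^2(\Z^d;\C^m)$ let $h(t)=\lambda(D)+\Op(w_t)$. By Lemma \ref{calc},
$\|h-h^*\|=O(t^{-1-\rho})$. So the propagator $\cU_h(t)$ with
$\cU_h(T)=1$ and its inverse are uniformly bounded.

\begin{lem}\label{eff}
If $\hat u$ is smooth, then $\|(i\partial_t-h(t))M(t,D)u\|$ is integrable.
Moreover, $M(t,D)^*\cU_h(t)$ converges strongly.
\end{lem}

\begin{proof}
Let $Q(t)=x-\nabla_\xi\varphi(t,D)$. By Lemma \ref{freeze}, $h(t)$ differs
from the generator in \eqref{M} by an operator $R(t)$ with
\[
\|R(t)f\|\le Ct^{-1-\rho}(\|Q(t)f\|+\|f\|).
\]
It suffices to prove, for $f(t)=M(t,D)u$ and $f(t)=\cU_h(t)u$ with $\hat u$
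smooth, that $\|Q(t)f(t)\|$ is $O(t^{1-\rho})$ in Case I and $O(1)$ in Case
II. Indeed, $t^{-2\rho}$ is integrable in Case I.

For the first choice of $f$, we have
$QM(t,D)u=e^{-i\varphi(t,D)}xG(t,D)u$, and Proposition \ref{phase} applies.
For the second, Lemma \ref{calc} gives
\[
\partial_tQ_j+i[h,Q_j]=\Op(r_j)
-\partial_{\xi_j}(\partial_t\varphi-\lambda)(t,D)+O(t^{-1-\rho}),
\]
where $r_j=\partial_{\xi_j}w_t+
\nabla_\xi\partial_{\xi_j}\varphi\cdot\nabla_xw_t\in S^{-\rho}$. In Case I
the middle term vanishes. The right side is then $O(t^{-\rho})$, and we
integrate. In Case II the middle term is $-r_j(\nabla_\xi\varphi(t,D),D)$
by \eqref{HJ}. By Lemma \ref{freeze}, the right side applied to $f$ is at
most $Ct^{-1-\rho}(\|Qf\|+\|f\|)$ in norm, and Gronwall's inequality gives
the bound.
\end{proof}

Fix a Borel set $B\Subset U$ and a real $\chi\in C_c^\infty(U)$ with
$\chi=1$ on $B$.

\begin{prop}\label{local}
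\textup{(1)} The limit $\Omega=\slim_{t\to\infty}e^{itH}(\one_Be)(D)M(t,D)$
exists, and $H\Omega=\Omega\lambda(D)$.

\textup{(2)} For each $\psi\in E_H(I)\Hac(H)$ there is $u$ such that
\[
(\one_Be^*)(D)e^{-itH}\psi\simeq M(t,D)\one_B(D)u.
\]
\end{prop}

\begin{proof}
Let $K(t)=\Op(\chi(\xi)\cE(\xi,V_t(x)))$. Its symbol differs from $\chi e$
by an element of $S^{-\rho}$, so $\|K(t)-(\chi e)(D)\|\to0$. By
\eqref{frame} and Lemma \ref{calc},
\begin{equation}\label{K}
\|\partial_tK\|+\|(H_0+V_t)K-Kh\|=O(t^{-1-\rho}).
\end{equation}

(1) Let $\hat u$ be smooth and put $f(t)=K(t)M(t,D)u$. By \eqref{K} and
Lemma \ref{eff}, $\|(i\partial_t-H_0-V_t)f\|$ is integrable. We have
\[
f(t,x)=(2\pi)^{-\frac d2}\int e^{i(x\cdot\xi-\varphi(t,\xi))}
\chi(\xi)\cE(\xi,V_t(x))G(t,\xi)\hat u(\xi)\,d\xi.
\]
If $|x|\le ct$ and $t$ is large, then $|x-\nabla_\xi\varphi|\ge ct$ on
$\supp\chi$. By Proposition \ref{phase}, each integration by parts gains a
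factor $t^{-\rho}$. Hence $\|\one_{|x|\le ct}f\|=O(t^{-\infty})$, and
$\|(V-V_t)f\|=O(t^{-1-\varepsilon})$. Thus $e^{itH}f(t)$ converges. By
density, $e^{itH}(\chi e)(D)M(t,D)$ converges strongly, and we multiply by
$\one_B(D)$. The intertwining relation follows from \eqref{shift}.

(2) Take $\phi$ from Proposition \ref{reduce}. By the adjoint of
\eqref{K}, $K(t)^*\cU(t)\phi$ solves $i\partial_tf=hf$ up to an integrable
error. By Duhamel's formula and Lemma \ref{eff}, there are $u'$ and $u$
with
\[
(\chi e^*)(D)e^{-itH}\psi\simeq K(t)^*\cU(t)\phi\simeq\cU_h(t)u'
\simeq M(t,D)u.
\]
Now apply $\one_B(D)$.
\end{proof}

We turn to the time-independent modifier. Relabel the coordinates so that
$\partial_1\lambda\ne0$ on $\overline U$, and write $\xi=(\xi_1,\xi')$. Let
$\vartheta$ be a smooth function with $\vartheta(\tau)=0$ for $\tau\le T$
and $\vartheta(\tau)=1$ for $\tau\ge T+1$. For $f\in L^2(U;\C^m)$ and a
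function $g(\tau,\xi')$, define
\begin{align*}
Zf(\tau,\xi')&=(2\pi)^{-\frac12}\int e^{i\tau\lambda(\xi)}
|\partial_1\lambda(\xi)|^{\frac12}f(\xi)\,d\xi_1,\\
Z_Mg(\xi)&=(2\pi)^{-\frac12}\chi(\xi)|\partial_1\lambda(\xi)|^{\frac12}
\int\vartheta(\tau)M(\tau,\xi)g(\tau,\xi')\,d\tau.
\end{align*}
The modifier attached to $B$ is
\begin{equation}\label{J}
J=\mathcal{F}^*\,e\,Z_MZ\,\one_Be^*\,\mathcal{F}.
\end{equation}

\begin{lem}\label{Jlem}
The operator $J$ is bounded, and for every $u\in\HS$,
\[
Je^{-itH_0}u\simeq(\one_Be)(D)M(t,D)e^*(D)u.
\]
\end{lem}

\begin{proof}
Use $E=\lambda(\xi)$ as a variable in place of $\xi_1$. Then $Z$ is the
Fourier transform in $E$, hence an isometry. To bound $Z_M$, we must bound
the operator with kernel $\chi\vartheta(\tau)M(\tau,E,\xi')$ from
$L^2(d\tau)$ to $L^2(dE)$, uniformly in $\xi'$.

In Case I, $M=e^{-i\tau E}G$. By Proposition \ref{phase},
$\chi\vartheta G$ is a symbol of class $S^0_{\rho,1-\rho}$ with frequency
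variable $\tau$. Since $1-\rho<\rho$, the operator is bounded \cite{CV}.

In Case II, \eqref{HJ} and Proposition \ref{phase} give
$\varphi(\tau')-\varphi(\tau)=(\tau'-\tau)(E+O(T^{-\rho}))$, where the error
is estimated together with its $E$-derivatives. Integrating by parts twice,
\[
\int\chi^2e^{i(\varphi(\tau')-\varphi(\tau))}\,dE
=O(\jap{\tau-\tau'}^{-2}).
\]
Schur's test now bounds $Z_M^*Z_M$.

If $f\in C_c^\infty(U)$, then $Zf$ decreases rapidly in $\tau$, and
$Z(e^{-it\lambda}f)(\tau)=Zf(\tau-t)$. Therefore
\[
Z_MZ(e^{-it\lambda}f)=(2\pi)^{-\frac12}\chi|\partial_1\lambda|^{\frac12}
\int\vartheta(t+\tau)M(t+\tau,\xi)Zf(\tau,\xi')\,d\tau
\simeq\chi M(t,\cdot)f,
\]
by \eqref{shift}, dominated convergence and Fourier inversion. This extends
to all $f\in L^2(U)$, and we take $f=\one_Be^*\hat u$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

Choose an open set $I$ with $\overline\Gamma\subset I\Subset\Gamma(H_0)$. In
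case (b), take it so small that the eigenvalues in $I$ are still simple.
Decompose $\Ferm(I)$ as in \eqref{pieces}. Every chart falls under Case I
if (a) holds, and under Case II if (b) or (c) holds. Let $M_k$, $\Omega_k$
and $J_k$ be the objects constructed for the $k$-th piece, and put
$J_+=\sum_kJ_k$ and
\begin{equation}\label{Mplus}
M_+(t,\xi)=\sum_k\one_{B_k}e_kM_k(t,\xi)e_k^*
+\Big(1-\sum_k\one_{B_k}e_ke_k^*\Big)e^{-itH_0(\xi)}.
\end{equation}
This matrix is unitary and commutes with $H_0(\xi)$. By \eqref{EH0},
Proposition \ref{local} (1) and Lemma \ref{Jlem},
\[
W^+(I)=\slim_{t\to\infty}e^{itH}M_+(t,D)E_{H_0}(I)=\sum_k\Omega_ke_k^*(D).
\]
Thus $W^+(\Gamma)=W^+(I)E_{H_0}(\Gamma)$ exists and satisfies i) and ii).
Since $\nabla\lambda_k\neq0$, the operator $H_0$ is absolutely continuous
on $I$. So $\Ran W^+(\Gamma)\subset E_H(\Gamma)\Hac(H)$.

Conversely, let $\psi\in E_H(\Gamma)\Hac(H)$ and $\psi_t=e^{-itH}\psi$.
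Take $g\in C_c(I)$ with $g=1$ on $\overline\Gamma$. Since $g(H)-g(H_0)$ is
compact, $\psi_t\simeq g(H_0)\psi_t$. By \eqref{EH0} and Proposition
\ref{local} (2),
\[
\psi_t\simeq E_{H_0}(I)\psi_t\simeq\sum_k(\one_{B_k}e_k)(D)M_k(t,D)u_k.
\]
Hence $\psi=W^+(I)u$ with $u=\sum_k(\one_{B_k}e_k)(D)u_k$. Finally,
$\psi=E_H(\Gamma)\psi=W^+(\Gamma)u$ by the intertwining property. \qed

\section{Proof of Theorem \ref{coulomb}}\label{s:coul}

\begin{lem}\label{sard}
If $H_0(\xi)$ is real analytic, then $\R\setminus\Gp$ has measure zero.
\end{lem}

\begin{proof}
For each $m\ge1$, the set of $(\xi,E)$ with $\dim\Ker(H_0(\xi)-E)=m$ is
semianalytic. It is therefore a countable union of analytic submanifolds
\cite{BM}. On each of them the projection $P$ onto the kernel is smooth.
Differentiating $(H_0(\xi)-E)P=0$ along a tangent vector $(\omega,\dot E)$
gives $P(\omega\cdot\nabla H_0)P=\dot EP$. So an energy lies in $\Gp$ if it
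is a regular value of the coordinate $E$ on all these manifolds. Apply
Sard's theorem.
\end{proof}

Let $r$ be the largest number of distinct eigenvalues of $H_0(\xi)$. The
set $\mathcal N$ where there are fewer is the zero set of the analytic
function
\[
\delta(\xi)=\det\big(\operatorname{tr}H_0(\xi)^{i+j}\big)_{0\le i,j<r}
\not\equiv0.
\]
Outside $\mathcal N$ the multiplicities are locally constant. Hence every
$(\xi,E)\in\Ferm(\Gp)$ with $\xi\notin\mathcal N$ is regular. The main point
is that no state concentrates on $\mathcal N$.

\begin{prop}\label{noconc}
Under the hypotheses of Theorem \ref{coulomb}, let $I\Subset\Gp$ and
$\psi\in E_H(I)\Hac(H)$. Then $|\mathcal{F}e^{-itH}\psi|^2d\xi$ converges
weakly to a measure $\mu$ with $\mu(\mathcal N)=0$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Take $c$ and $\cU(t)$ as in Proposition \ref{reduce}. For
scalar smooth $f$ we have $\|[V_t,f(D)]\|=O(t^{-2})$, so
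\[
f(D^+):=\lim_{t\to\infty}\cU(t)^*f(D)\cU(t)
\]
exists. This defines a representation of $C(\T^d)$, and thus a spectral
measure on $\T^d$. Let $\mathcal K$ be the closed subspace of those $\phi$
with $F(x/t)\cU(t)\phi\to0$ for all $F\in C_c^\infty(\{|y|<3c\})$. Since
$[F(x/t),f(D)]\to0$, it is invariant under all $f(D^+)$, and hence under
the spectral projections. By Proposition \ref{reduce}, $\mu$ exists and is
the spectral measure of a vector in $\mathcal K$.

The function $\delta$ vanishes to finite order at each point. So
$\mathcal N$ is covered by the countably many sets
$\{g=0,\ \nabla g\ne0\}$ with $g=\partial^\alpha\delta$. It suffices to
prove that $\phi=0$ whenever $\phi\in\mathcal K$ has spectral support in a
compact subset $\mathcal N'$ of one of them. Put
\[
\phi_t=\cU(t)\phi,\qquad f_N(t)=(tg(D))^N\phi_t,\qquad
m_N=\frac1{N!}\limsup_{t\to\infty}\|f_N(t)\|.
\]

\textbf{Step 2.} We prove that $m_N\le C_1^N\|\phi\|$ for some $C_1$. As
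$g(D^+)\phi=0$, we have $g(D)^N\phi_t\to0$ for $N\ge1$. Integrating the
derivative of $\cU(t)^*g(D)^N\phi_t$ from infinity gives
\begin{equation}\label{moments}
\|g(D)^N\phi_t\|\le\sum_{j=1}^N\binom Nj\int_t^\infty
\|\ad_{g(D)}^j(V_s)\,g(D)^{N-j}\phi_s\|\,ds.
\end{equation}
For $a\in S^\kappa$, the commutator $[g(D),\Op(a)]$ has the symbol
$\sum_\nu g_\nu e^{i\nu\cdot\xi}(a(x+\nu,\xi)-a(x,\xi))$. This equals
$-i\nabla g\cdot\nabla_xa$ modulo $S^{\kappa-2}$. Hence
\begin{equation}\label{adj}
\ad_{g(D)}^j(V_t)=(-i)^j\sum_{|\alpha|=j}\frac{j!}{\alpha!}
(\partial^\alpha V_t)(x)(\nabla g)^\alpha(D)+O(t^{-2-j}).
\end{equation}
In particular this operator is $O(t^{-1-j})$, and \eqref{moments} shows by
induction that every $m_N$ is finite.

Next, $F(x/t)f_N\to0$ for all real $F\in C_c^\infty(\{|y|<3c\})$. This
holds for $N=0$, and the induction step follows from
\[
\|F(x/t)f_{N+1}\|^2=\langle F^2(x/t)f_N,f_{N+2}\rangle
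+\langle f_N,[tg(D),F^2(x/t)]f_{N+1}\rangle,
\]
because the commutator is $-i(\nabla F^2)(x/t)\cdot\nabla g(D)+O(t^{-1})$.

When \eqref{adj} is applied to $f_{N-j}$, we may therefore restrict
$\partial^\alpha V_t$ to $|x|\ge2ct$, with an error $o(t^{-1-j})$. In that
region $V_t=V_L$, and \eqref{analytic} yields
\[
\limsup_{t\to\infty}t^{1+j}\|\ad_{g(D)}^j(V_t)f_{N-j}\|
\le j!\,C_1^j\,(N-j)!\,m_{N-j},
\]
with $C_1$ independent of $j$ and $N$. Now \eqref{moments} gives
$m_N\le N^{-1}\sum_{j=1}^NC_1^jm_{N-j}$, and the claim follows by
induction.

\textbf{Step 3.} By Step 2, the spectral measures of $tg(D)$ in the states
$\phi_t$ are tight as $t\to\infty$. A weak limit point $\nu$ has mass
$\|\phi\|^2$ and satisfies $\int|s|^Nd\nu\le N!\,C_1^N\|\phi\|^2$. So
$\hat\nu(\tau)=\int e^{i\tau s}d\nu(s)$ is real analytic. It is the limit of
$\langle\phi_t,e^{i\tau tg(D)}\phi_t\rangle$ along a sequence of times.

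Since $H_0(\xi)$ is analytic, $e^{\pm ax_j}H_0e^{\mp ax_j}$ is bounded for
some $a>0$. Thus $\|e^{\pm ax_j}\cU(t)u\|\le C_ue^{Ct}$ for finitely
supported $u$, with $C$ independent of $u$. By density,
$\phi_t\simeq\one_{|x|\le Rt}\phi_t$ for some $R$. Also
$\phi_t\simeq\chi(D)\phi_t$ if $\chi$ is smooth, equal to $1$ on
$\mathcal N'$, and supported in $\{\nabla g\ne0\}$.

For large $|\tau|$, non-stationary phase shows that the kernel of
$e^{i\tau tg(D)}\chi(D)$ is $O(t^{-\infty})$ on $|x|,|y|\le Rt$. Therefore
$\hat\nu(\tau)=0$ for large $|\tau|$. By analyticity,
$\|\phi\|^2=\hat\nu(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coulomb}]
Decompose $\{(\xi,E)\in\Ferm(\Gp)\mid\xi\notin\mathcal N\}$ into a locally
finite family of pieces \eqref{pieces}. The set $\mathcal N$ is null. By
Lemma \ref{sard}, the projections
$P_N=\sum_{k\le N}(\one_{B_k}e_ke_k^*)(D)$ increase to the projection onto
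$\Hac(H_0)$.

Use Case I in each chart. On $U_k$, equation \eqref{M} reads
\[
i\partial_tM_k=\big(\lambda_k+\cW_k(\xi,V_L(t\nabla\lambda_k(\xi)))\big)M_k,
\]
which does not involve $c$. A change of the initial time only multiplies
$M_k$ on the right by a fixed unitary function. So Proposition \ref{local}
holds with the same $M_k$ for every $I\Subset\Gp$. Let $M_k$ be constant
before its initial time, and define $M_+$ by \eqref{Mplus}. The limit
$W=\slim e^{itH}M_+(t,D)$ exists on each $\Ran P_N$, and hence on
$\Hac(H_0)$. It is an intertwining isometry into $\Hac(H)$.

By Lemma \ref{sard}, it remains to show that each $\psi\in E_H(I)\Hac(H)$,
$I\Subset\Gp$, belongs to the closed subspace $\Ran W$. Let
$\psi_t=e^{-itH}\psi$ and $\epsilon>0$. By Proposition \ref{noconc}, there
is a continuous $f$ vanishing near $\mathcal N$ with
$\limsup\|(1-f(D))\psi_t\|\le\epsilon$. As in Section \ref{s:main},
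$\psi_t\simeq g(H_0)\psi_t$ for some $g\in C_c(\Gp)$. Local finiteness gives
$(1-P_N)f(D)g(H_0)=0$ for some $N$. Hence
$\limsup\|(1-P_N)\psi_t\|\le\epsilon$. By Proposition \ref{local},
$e^{itH}P_N\psi_t$ converges to a vector in $\Ran W$, and this vector is
within $\epsilon$ of $\psi$.
\end{proof}

\section{Proof of Theorem \ref{counter}}\label{s:ex}

In both examples we find a state whose momentum concentrates on a null set.

\begin{lem}\label{crit}
Let $I\subset\Gp$ be a compact interval, let $t_k\to\infty$, and let
$\Psi_k\in\Ran E_{H_0}(I)$ be a bounded sequence such that
$e^{it_kH}\Psi_k\to\psi$ weakly. Suppose that for each $\epsilon>0$ there is
$f\in C^\infty(\T^d;[0,1])$ with
\begin{equation}\label{conc}
\int f\,d\xi\le\epsilon,\qquad
\limsup_{k\to\infty}\|(1-f(D))\Psi_k\|\le\epsilon.
\end{equation}
Then $\psi\in E_H(I)\Hac(H)$, and $\psi$ is orthogonal to the range of
every admissible wave operator.
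\end{lem}

\begin{proof}
For each $u$ we have $\|f(D)u\|\to0$ as $\epsilon\to0$. So \eqref{conc}
implies that $\Psi_k\to0$ weakly, and $\psi$ is orthogonal to the
eigenvectors of $H$. If $g$ is continuous and vanishes on $I$, then
$g(H)\Psi_k=(g(H)-g(H_0))\Psi_k\to0$, so $g(H)\psi=0$. Proposition
\ref{lap} gives $\psi\in E_H(I)\Hac(H)$.

If $W$ is admissible, then $\|f(D)Y(t)u\|\to\|Wf(D)u\|$. Thus
\[
|\langle\psi,Wu\rangle|=\lim_k|\langle\Psi_k,Y(t_k)u\rangle|
\le\epsilon\|Wu\|+C\|Wf(D)u\|,
\]
and the right side tends to $0$ with $\epsilon$.
\end{proof}

\subsection{A degenerate band}

For (1), $H_0(\xi)=\lambda(\xi)+3\mathsf P$, where
$\lambda(\xi)=2\cos\xi_1+2\cos\xi_2-1$ and $\mathsf P$ is the orthogonal
projection onto $\C(1,1,1)$. The bands $\lambda$ (double) and $\lambda+3$
have the critical values $-5,-1,3$ and $-2,2,6$. So
$I=[\frac12,\frac32]\subset\Gamma(H_0)$. At $\xi_*=(-\pi/2,0)$ we have
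$\lambda=1$, $v=(2,0)$ and $\nabla v_2=(0,-2)$. Let $B$ be a small ball
around $\xi_*$ on which $\lambda\in I$ and $|v-(2,0)|<1/5$.

\textbf{Step 1: reduction to two components.} Let $e$ be a constant real
orthonormal frame of $\Ker\mathsf P$. Then $\cE(Q)$ and $\cW(Q)$ in
\eqref{frame} do not depend on $\xi$, and the differential of $\cW$ at $0$
is $Q\mapsto e^*Qe$. The three rows of $e$ are pairwise non-parallel. So
this differential is a bijection from the real diagonal $3\times3$ matrices
onto the real symmetric $2\times2$ matrices.

By the inverse function theorem, every small real symmetric $2\times2$
potential $\sw(x)$ equals $\cW(V(x))$ with $V(x)$ real diagonal. If $\sw$
satisfies the long-range estimates with $\rho=1/2$, so does $V$. Moreover,
\begin{equation}\label{red}
H\cE(V)=\cE(V)(\lambda(D)+\sw)+[\lambda(D),\cE(V)].
\end{equation}

\textbf{Step 2: one obstacle.} Take nonzero nonnegative functions
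$b_1\in C_c^\infty((2,3))$ and $b_2\in C_c^\infty((5,6))$, and a real
$b_0\in C_c^\infty(\R)$ with $b_0(s)=s$ on $[-1,1]$. Let $(\sigma,\sigma')$
be one of the pairs of Pauli matrices $(\sigma_1,\sigma_3)$ and
$(\sigma_3,\sigma_1)$. For large $T$ put
\[
q_j(y)=b_j(y_1)b_0(y_2),\qquad
\sw_T(x)=T^{-1/2}\big(q_1(x/T)\sigma+q_2(x/T)\sigma'\big).
\]
For $\nu\in\{\pm1\}^2$ let $q_\nu=\nu_1q_1+\nu_2q_2$ and
\begin{gather*}
\alpha_j(s,\xi)=\int_0^sq_j(rv(\xi))\,dr,\qquad
\alpha_\nu=\nu_1\alpha_1+\nu_2\alpha_2,\\
\beta_\nu(s,\xi)=\int_0^s(\nabla q_\nu)(rv(\xi))\cdot
\nabla_\xi\alpha_\nu(r,\xi)\,dr,\\
\varphi_\nu(t,\xi)=t\lambda(\xi)+T^{1/2}\alpha_\nu(t/T,\xi)
+\beta_\nu(t/T,\xi).
\end{gather*}
For $\xi\in B$, the point $rv(\xi)$ can lie in $\supp q_1$ only if
$r\in(\frac12,2)$, and in $\supp q_2$ only if $r\in(2,4)$. With
$P_{\pm1}=(1\pm\sigma)/2$, $P'_{\pm1}=(1\pm\sigma')/2$ and
$u\in C_c^\infty(B;\C^2)$, define
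\[
\hat\Psi_T(t,\xi)=\sum_\nu e^{-i\varphi_\nu(t,\xi)}
P'_{\nu_2}P_{\nu_1}u(\xi).
\]
This equals $e^{-it\lambda}u$ for $t\le T/2$. For $t\ge4T$ it equals
$e^{-it\lambda}N_Tu$ with a smooth matrix $N_T(\xi)$ independent of $t$.

Let $0\le t\le4T$. We apply Lemma \ref{freeze} with parameter $T$. Up to an
error $O(T^{-3/2})$, the operator $\sw_T$ acts on the $\nu$-th term as the
matrix $\sw_T(\nabla_\xi\varphi_\nu)$. For $t\ge2T$ only $q_2$ contributes,
and $\sigma'P'_{\nu_2}=\nu_2P'_{\nu_2}$. For $t\le2T$ only $q_1$
contributes; the phase does not depend on $\nu_2$, so we may sum over
$\nu_2$ and use $\sigma P_{\nu_1}=\nu_1P_{\nu_1}$. In both ranges the matrix
may therefore be replaced by the scalar
\[
T^{-1/2}q_\nu(\nabla_\xi\varphi_\nu/T)
=\partial_t\varphi_\nu-\lambda+O(T^{-3/2}),
\]
where the equality is Taylor's formula. Hence
$\|(i\partial_t-\lambda(D)-\sw_T)\Psi_T\|\le C_uT^{-3/2}$.

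Let $\Lambda_T$ be the set of lattice points within distance $1$ of
$\supp\sw_T$. We have $\varphi_\nu/t-\lambda=O(T^{-1/2})$ in $C^\infty(B)$,
uniformly in $t>0$. For $t\ge4T$ and $x\in\Lambda_T$, it follows that
$\partial_{\xi_1}\varphi_\nu-x_1\ge t/5$. Non-stationary phase gives
$\Psi_T(t,x)=O(t^{-\infty})$ there. Altogether,
\begin{equation}\label{err1}
\int_0^\infty\Big(\|(i\partial_t-\lambda(D)-\sw_T)\Psi_T\|
+T^{-3/2}\|\one_{\Lambda_T}\Psi_T\|\Big)dt\le C_uT^{-1/2}.
\end{equation}
In the same way, for a fixed finite set $\Lambda$ and uniformly in large
$T$,
\begin{equation}\label{err2}
\|\one_\Lambda\Psi_T(t)\|\le C_{u,\Lambda}t^{-2},\qquad t\ge1.
\end{equation}

\textbf{Step 3: the obstacle lowers the $L^1$ norm.} Evaluate $\alpha_j$ and
$\beta_\nu$ at $s=4$. On $B$ we have $\beta_\nu=\beta_0+\nu_1\nu_2\theta$,
where $\beta_0$ does not depend on $\nu$ and
\[
\theta(\xi)=\nabla_\xi\alpha_1\cdot\int_0^4(\nabla q_2)(rv(\xi))\,dr,
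\qquad\alpha_1=\frac{v_2}{v_1^2}\int sb_1(s)\,ds.
\]
Thus $\theta(\xi_*)=-\frac14\int sb_1\,ds\int b_2\,ds\ne0$. Taking $b_1$
small and then shrinking $B$, we may assume that $\nabla\alpha_1\ne0$ and
$|\sin2\theta|\ge\gamma>0$ on $B$.

Let $\sigma''=-i\sigma'\sigma=\pm\sigma_2$. Then
\[
N_T=e^{-i\beta_0}e^{-iT^{1/2}\alpha_2\sigma'}
(\cos\theta+\sigma''\sin\theta)e^{-iT^{1/2}\alpha_1\sigma}.
\]
Where $u\neq0$, denote by $n_\sigma$, $n_{\sigma'}$, $n_{\sigma''}$ the
expectations of the three matrices in $u/|u|$. Their squares add up to $1$.
A computation gives $|N_Tu|^2=|u|^2(1+z_T)$, with
\[
z_T=\sin2\theta\,\big(n_{\sigma''}\cos(2T^{1/2}\alpha_1)
-n_{\sigma'}\sin(2T^{1/2}\alpha_1)\big).
\]
By the Riemann--Lebesgue lemma, $z_T\to0$ and
$z_T^2\to\frac12(1-n_\sigma^2)\sin^22\theta$ in the weak-$*$ topology of
$L^\infty$. In particular,
\begin{equation}\label{weak}
\int f|N_Tu|^2d\xi\to\int f|u|^2d\xi\qquad(T\to\infty)
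\end{equation}
for every bounded $f$. Since $\sqrt{1+z}\le1+z/2-z^2/12$ for $|z|\le1$,
\[
\limsup_{T\to\infty}\|N_Tu\|_{L^1}\le
\int|u|\Big(1-\frac{\gamma^2}{24}(1-n_\sigma^2)\Big)d\xi.
\]
Now $n_{\sigma_1}^2+n_{\sigma_3}^2\le1$. So for one of the two choices of
$(\sigma,\sigma')$, and for all large $T$,
\begin{equation}\label{L1}
\|N_Tu\|_{L^1}\le(1-\gamma^2/50)\|u\|_{L^1}.
\end{equation}

\textbf{Step 4: infinitely many obstacles.} Fix $u_0\in C_c^\infty(B;\C^2)$
with $\|u_0\|_{L^2}=1$. We choose $t_0,T_1,t_1,T_2,\dots$ in this order,
each sufficiently large, with $4T_k\le t_k\le T_{k+1}/2$. Put
$u_k=N_{T_k}u_{k-1}$, where the $k$-th pair $(\sigma,\sigma')$ is chosen so
that \eqref{L1} holds. Then $\delta_k:=\|u_k\|_{L^1}^{1/2}\to0$.

Take $f_k\in C^\infty(\T^d;[0,1])$ equal to $1$ where $|u_k|\ge\delta_k$ and
to $0$ where $|u_k|\le\delta_k/2$. Then $\int f_k\le2\delta_k$ and
$\|(1-f_k)u_k\|_{L^2}^2\le\delta_k^3$. By \eqref{weak}, we can choose $T_l$
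so that passing from $u_{l-1}$ to $u_l$ changes each of $\|u\|_{L^2}^2$ and
$\|(1-f_k)u\|_{L^2}^2$, $k<l$, by at most $4^{-l}$. Consequently
\begin{equation}\label{sing}
\tfrac23\le\|u_l\|_{L^2}^2\le\tfrac43,\qquad
\|(1-f_k)u_l\|_{L^2}^2\le\delta_k^3+4^{-k}\quad(l\ge k).
\end{equation}

Let $\sw=\sum_k\sw_{T_k}$. The supports are disjoint, and $|x|$ is
comparable to $T_k$ on the $k$-th one. So $\sw$ satisfies the long-range
estimates with $\rho=1/2$, and Step 1 provides $V$. On $[t_{k-1},t_k]$ let
$\Psi(t)$ be the function $\Psi_{T_k}(t)$ built from $u_{k-1}$. Then $\Psi$
is continuous and bounded.

The commutator in \eqref{red} is a sum $\sum_lR_l\one_{\Lambda_{T_l}}$ with
$\|R_l\|=O(T_l^{-3/2})$. We estimate the obstacle $l=k$ by \eqref{err1},
those with $l<k$ by \eqref{err2}, and those with $l>k$ by their norms. This
gives
\[
\int_{t_{k-1}}^{t_k}\|(i\partial_t-H)\cE(V)\Psi\|\,dt\le
C_{k-1}\big(T_k^{-1/2}+t_{k-1}^{-1}\big)+Ct_kT_{k+1}^{-1/2},
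\]
where $C_{k-1}$ depends only on $u_{k-1}$ and $T_1,\dots,T_{k-1}$. In view
of the order of our choices, the right side can be made less than $2^{-k}$.
Hence $e^{itH}\cE(V)\Psi(t)$ converges to some $\psi$.

We have $\hat\Psi(t_k)=e^{-it_k\lambda}u_k$, which tends to $0$ weakly
because $\delta_k\to0$. Since $\cE(V)-e$ is compact, the vectors
$\Psi_k=e\Psi(t_k)$ satisfy $e^{it_kH}\Psi_k\to\psi$. By \eqref{sing},
$\psi\ne0$ and Lemma \ref{crit} applies. This proves (1).

\subsection{A line of conical crossings}

For (2), write $\xi=(\xi',\xi_3)$ and $x=(x',x_3)$. Then
\[
H_0(\xi)=\begin{pmatrix}2\cos\xi_3&p(\xi')\\
\overline{p(\xi')}&2\cos\xi_3\end{pmatrix},\qquad
p(\xi')=1+e^{i\xi_1}+e^{i\xi_2},
\]
with bands $\lambda_\pm=2\cos\xi_3\pm|p|$. At a critical point of $|p|$ with
$p\neq0$, the numbers $1$, $e^{i\xi_1}$, $e^{i\xi_2}$ are all real multiples
of $p$, so $|p|\in\{1,3\}$. Where $\sin\xi_3\ne0$ we can use
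$\omega=(0,0,\pm1)$ in the definition of $\Gp$. Hence
$\R\setminus\Z\subset\Gp$. We take $I=[\frac32,\frac{15}8]$, which contains
$\sqrt3=2\cos(\pi/6)$ in its interior.

The function $p$ vanishes at $\xi_*'=(2\pi/3,-2\pi/3)$. Its differential
there is an invertible real linear map $L:\R^2\to\C=\R^2$.

\textbf{Step 1: an attracting spiral.} Let
$\sJ=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$,
$\beta=(1+\rho)/2$, $\zeta_*=(1,0)$ and $z_*=(1+\sJ)^{-1}\zeta_*$. Choose a
real $w\in C_c^\infty(\R^2)$ with
\[
\nabla w(z_*)=(\rho-\sJ)\zeta_*,\qquad
\nabla^2w(z_*)=\operatorname{diag}(k_1,k_2),
\]
where $k_1=2\beta^2-\beta^4$ and $k_2=2\beta^2$. Define
\[
V(x)=x_3^{-\rho}\,w\big(x_3^{-1}e^{-\sJ\log x_3}\,{}^tL^{-1}x'\big),
\]
multiplied by a smooth function of $x_3$ that is $0$ for $x_3\le1$ and $1$
for $x_3\ge2$. This scalar potential satisfies Assumption \ref{ass}.

Introduce the variables
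\[
z=t^{-1}e^{-\sJ\log t}\,{}^tL^{-1}x',\qquad
\zeta=t^\rho e^{-\sJ\log t}L(\xi'-\xi_*'),\qquad y=x_3/t.
\]
For $x_3\ge2$ we have $V=t^{-\rho}\tilde w(z,y)$, where
$\tilde w(z,y)=y^{-\rho}w(y^{-1}e^{-\sJ\log y}z)$. Use $\log t$ as the time.
On compact subsets of $\{\zeta\ne0,\ y>0\}$, Hamilton's equations for
$\lambda_++V$ become, up to $O(t^{-\rho})$,
\begin{equation}\label{flow}
\begin{aligned}
\dot z&=\zeta/|\zeta|-(1+\sJ)z,&\qquad
\dot\zeta&=(\rho-\sJ)\zeta-\nabla_z\tilde w(z,y),\\
\dot y&=-2\sin\xi_3-y,&\dot\xi_3&=0.
\end{aligned}
\end{equation}
Denote this vector field by $\mathcal X$.

For $\xi_3=-\pi/6$, the point $(z_*,\zeta_*,1)$ is an equilibrium. The
linearization there is block triangular. Its diagonal blocks are $-1$, for
$y$, and $\mathsf L-\frac{1-\rho}2$, for $(z,\zeta)$, where
\[
\mathsf L=\begin{pmatrix}-\beta-\sJ&\operatorname{diag}(0,1)\\
-\operatorname{diag}(k_1,k_2)&\beta-\sJ\end{pmatrix}.
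\]
By the choice of $k_1$ and $k_2$,
\[
\det(\mu-\mathsf L)=\big((\mu+\beta)^2+1\big)\big((\mu-\beta)^2+1\big)
+k_2(\mu^2-\beta^2)-k_1=(\mu^2+1)^2.
\]
Since $\rho<1$, all eigenvalues of the linearization have negative real
part.

By Lyapunov's lemma, there is a positive definite quadratic form $q$ in
$(z-z_*,\zeta-\zeta_*,y-1)$ whose derivative along the linearized flow is
negative definite. Choose $r>0$ small. Then choose
$\chi\in C^\infty(\T;[0,1])$ with $\chi(-\pi/6)=1$ and with sufficiently
small support. We obtain
\[
\mathcal Xq<0\quad\text{if }r/2\le q\le r\text{ and }\xi_3\in\supp\chi.
\]
We may also assume that $|\zeta|\ge\frac12$ and $y\ge\frac12$ on
$\{q\le r\}$, and that $2\cos\xi_3$ lies in the interior of $I$ on
$\supp\chi$. Take a real $F_1\in C_c^\infty((r/2,r))$ with $\int F_1^2=1$,
and put
\[
a=\chi(\xi_3)^2\int_q^\infty F_1(s)^2ds,\qquad
a_1=\chi(\xi_3)F_1(q)\sqrt{-\mathcal Xq}.
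\]
Both functions are smooth, and $\mathcal Xa=a_1^2$.

\textbf{Step 2: an almost increasing observable.} Let $\tilde S^\kappa$ be
the class of symbols $b(t,x,\xi)$ supported in
$\{q\le r,\ \xi_3\in\supp\chi\}$ that satisfy
\[
|\partial_t^j\partial_x^\alpha\partial_{\xi'}^\gamma\partial_{\xi_3}^lb|
\le Ct^{\kappa-j-|\alpha|+\rho|\gamma|}.
\]
The support in $\xi'$ has area $O(t^{-2\rho})$, so
\[
|\nabla^jb_\nu(x)|\le C_Nt^{\kappa-j-2\rho}
\jap{t^{-\rho}\nu'}^{-N}\jap{\nu_3}^{-N},\qquad
|b|_{j,k}=O(t^{\kappa-j+\rho k}).
\]
On the support we have $x_3\ge t/2$. Hence in $[V,\Op(b)]$ we may replace
$V$ by $V_t$, with $c=1/4$, at the cost of $O(t^{-\infty})$. Lemma
\ref{calc} then gives
\begin{equation}\label{heis}
\partial_t\Op(b)+i[H,\Op(b)]=\Op\big(i[H_0(\xi),b]+\mathcal Db\big)
+O(t^{\kappa-2+\rho}),
\end{equation}
where $\mathcal Db=\partial_tb+\nabla_\xi H_0\cdot\nabla_xb
-\nabla_xV\cdot\nabla_\xi b\in\tilde S^{\kappa-1}$.

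Let $P(\xi')$ be the eigenprojection for $\lambda_+$, and let
$P^\perp=1-P$. On our support $|p|$ is comparable to $t^{-\rho}$, so $aP$
and $a_1P$ belong to $\tilde S^0$. Put $b_0=\mathcal D(aP)$. We have
$P(\nabla H_0)P=(\nabla\lambda_+)P$, and $\nabla P$ is off-diagonal with
respect to $P$. Therefore $P^\perp b_0P^\perp=0$, and by \eqref{flow},
\[
Pb_0P=\big(\partial_ta+\nabla\lambda_+\cdot\nabla_xa
-\nabla V\cdot\nabla_\xi a\big)P\equiv t^{-1}a_1^2P
\pmod{\tilde S^{-1-\rho}}.
\]
The off-diagonal part of $b_0$ is cancelled by $i[H_0(\xi),b_1]$, where
\[
b_1=\frac{i}{2|p|}\big(Pb_0P^\perp-P^\perp b_0P\big)\in\tilde S^{\rho-1}.
\]
Set $\Phi(t)=\Op(aP+b_1)$ and $\delta=\min(\rho,1-\rho)$. By \eqref{heis}
and Lemma \ref{calc},
\[
\partial_t\Phi+i[H,\Phi]=t^{-1}\Op(a_1P)^*\Op(a_1P)+O(t^{-1-\delta}).
\]
Hence, if $\psi_t$ is a solution of $i\partial_t\psi_t=H\psi_t$ of norm one
and $t\ge T$,
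\begin{equation}\label{mono}
\operatorname{Re}\langle\psi_t,\Phi(t)\psi_t\rangle\ge
\operatorname{Re}\langle\psi_T,\Phi(T)\psi_T\rangle-CT^{-\delta}.
\end{equation}

\textbf{Step 3: a trapped state.} Let $(x_0,\xi_0)$ be the point that
corresponds at time $T$ to $q=0$ and $\xi_3=-\pi/6$. There $a=1$. Fix a
nonzero $g\in C_c^\infty(\R^3)$, take $e_0\ne0$ in $\Ran P(\xi_0')$, and let
$\psi_T$ be the normalization of
\[
e^{i\xi_0\cdot x}g\big((x-x_0)/T^\beta\big)e_0.
\]
Then $\|\psi_T(\cdot+\nu)-e^{i\nu\cdot\xi_0}\psi_T\|\le C|\nu|T^{-\beta}$.
Freezing the symbol of $\Phi(T)$ first at $\xi_0$ and then at $x_0$, we get
\[
\|\Phi(T)\psi_T-\psi_T\|\le C\big(T^{\rho-\beta}+T^{\beta-1}+T^{\rho-1}\big).
\]
This tends to $0$, since $\rho<\beta<1$. So for large $T$ the right side of
\eqref{mono} is at least $1/2$.

Put $\Psi(t)=\Phi(t)^*\psi_t$, and let $\psi$ be a weak limit of
$e^{it_kH}\Psi(t_k)$ along some sequence $t_k\to\infty$. By \eqref{mono},
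$\operatorname{Re}\langle\psi,\psi_0\rangle\ge1/2$, so $\psi\ne0$. The
Fourier transform of $\Psi(t)$ is supported in
\[
\{\xi\mid|\xi'-\xi_*'|\le Ct^{-\rho},\ \xi_3\in\supp\chi\}.
\]
Thus $\Psi(t)\in\Ran E_{H_0}(I)$ for large $t$, and \eqref{conc} holds with
$f$ a cutoff near the line $\xi'=\xi_*'$. Lemma \ref{crit} proves (2). \qed

\end{document}
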